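\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=2.4cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Efficient Advert Assignment: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelly, Key and Walton showed that a pay-per-click auction, run over a
continuum of search types with one bid from each advertiser, has a unique
Nash equilibrium, and that this equilibrium maximizes social welfare. We give
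a one-page proof of their theorem. The intermediate value theorem provides a
bid at which an advertiser's demand for clicks meets her supply. Comparing
this bid directly with any other shows that it maximizes her payoff and
minimizes the dual objective in her coordinate, and the theorem follows. The
argument needs no strong duality theorem, Fenchel duality, envelope theorem or
fixed point theorem. It also allows click-through rates to jump at a zero bid,
as they can when a page has several slots.
\end{abstract}

\section{Introduction}

A search platform allocates its advertising slots afresh for every query. An
advertiser, on the other hand, sets one bid for a long stream of queries and
cares about the overall rate at which she receives clicks. If her utility for
that rate is concave, then no single number describes her preferences, and it
is not evident that single bids can lead the platform to a good allocation.

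\citet{KKW} proved that they can. In their mechanism each page carries a
matching of adverts to slots with the greatest bid-weighted click
probability, and advertisers pay Vickrey--Clarke--Groves (VCG) prices computed
as though the bids were values per click. Their main result, Theorem~1 of that
paper, assumes that click-through rates respond continuously and strictly to
bids. It states that there is a unique Nash equilibrium, that this equilibrium
is the vector of optimal dual prices for the welfare problem, and that the
resulting assignment maximizes welfare.

The original proof has three substantial components. The first is a strong
duality theorem for programs with infinitely many constraints, proved with a
supporting hyperplane. The second is an envelope argument, which shows that
the dual objective is differentiable. The third identifies each advertiser's
problem with a one-dimensional dual problem, by means of Fenchel's duality
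theorem and the Fenchel--Moreau theorem.

In this paper we dispense with all three. We first locate the bid at which an
advertiser's supply and demand cross, and then compare it with every other
bid. Each comparison takes one line and rests on two facts: a concave function
lies below its tangents, and the platform's assignment maximizes bid-weighted
clicks. From analysis we need only the intermediate value theorem and the
existence of a minimum of a lower semicontinuous function on a compact set. No
result of \citet{KKW} is assumed.

\subsection{Outline}

Section~\ref{sec:model} recalls the mechanism, and Section~\ref{sec:opt} the
welfare problem and its dual. Section~\ref{sec:mech} states the theorem and
gives the proof. Section~\ref{sec:related} describes what is owed to earlier
work, and Section~\ref{sec:conclude} concludes.

\section{The Assignment and Pricing Model}\label{sec:model}

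The model is that of \citet{KKW}. There is a finite set $\mI$ of at least two
advertisers\footnote{This is implicit in the original statement. A lone
advertiser pays nothing and receives the same clicks at every positive bid, so
her equilibrium bid is not unique.} and a finite set $\mL$ of slots. A search
has a random type $\tau$ with distribution $\bP_\tau$. On such a search, advert
$i$ shown in slot $l$ is clicked with probability $p^\tau_{il}\in[0,1]$, a
measurable function of $\tau$. We write $b\cdot z=\sum_i b_iz_i$, and $\one$
for the vector of ones. The vector $b$ with its $i$th entry changed to $s$ is
written $(s,b_{-i})$.

\subsection{Assignment Model}

Let $\mS$ be the set of non-negative matrices $(x_{il}: i\in\mI,\,l\in\mL)$
whose row and column sums are at most one. Given bids $b\in[0,\infty)^{\mI}$,
the platform solves the following problem on each search.

\medskip
\noindent\textbf{ASSIGNMENT}$(\tau,b)$
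\[
\text{Maximize}\quad \sum_{i\in\mI} b_i\sum_{l\in\mL}p^\tau_{il}x_{il}
\qquad\text{over}\quad x\in\mS .
\]
Let $x^\tau(b)$ be a solution, chosen measurably in $\tau$, that gives no slot
to an advertiser who bids zero.

Any measurable choice of assignments $x^\tau\in\mS$ produces a vector $z$ of
click-through rates,
\[
z_i=\bE_\tau\sum_{l\in\mL}p^\tau_{il}x^\tau_{il},\qquad i\in\mI .
\]
Let $\mY\subset[0,1]^{\mI}$ be the set of all these vectors, and let
$y(b)\in\mY$ be the one produced by $x^\tau(b)$. Since $x^\tau(b)$ is optimal
for each $\tau$, taking expectations gives
\begin{equation}\label{platform}
b\cdot z\le b\cdot y(b)\qquad\text{for all } z\in\mY .
\end{equation}

We assume the \emph{monotonicity property} in the following form: whenever
$b_{-i}\neq0$, the map $s\mapsto y_i(s,b_{-i})$ is strictly increasing on
$[0,\infty)$ and continuous on $(0,\infty)$. This is weaker than the hypothesis
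of \citet{KKW}, who also require continuity at $s=0$ and joint continuity in
all the bids.

In particular $y_i(\one)>0$ for every $i$. If $b_{-i}=0$, then by
\eqref{platform} the rate $y_i(s,b_{-i})$ has the same value
$\max_{z\in\mY}z_i>0$ for all $s>0$. Hence, for \emph{every} $b_{-i}$, the map
$s\mapsto y_i(s,b_{-i})$ vanishes at $0$ and is positive, continuous and
non-decreasing on $(0,\infty)$.

\subsection{Pricing Model}

Advertiser $i$ is charged an expected price $\pi_i(b)$ per click, set so that
she pays at the expected rate
\begin{equation}\label{price}
\pi_i(b)\,y_i(b)=\int_0^{b_i}\big(y_i(b)-y_i(t,b_{-i})\big)\,dt .
\end{equation}
It will not matter how this payment is spread over individual clicks.

\section{Optimization Preliminaries}\label{sec:opt}

Advertiser $i$ has a utility function $U_i:[0,\infty)\to[0,\infty)$. It is
increasing and strictly concave, and has a continuous derivative on
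$(0,\infty)$ with $U_i'(z)\to\infty$ as $z\downarrow0$ and $U_i'(z)\to0$ as
$z\uparrow\infty$. The welfare problem is to choose assignments, or
equivalently rates in $\mY$, that maximize total utility.

\medskip
\noindent\textbf{SYSTEM}
\[
\text{Maximize}\quad\sum_{i\in\mI}U_i(z_i)\qquad\text{over}\quad z\in\mY .
\]

The \emph{demand} $D_i=(U_i')^{-1}$ is a continuous, strictly decreasing
bijection of $(0,\infty)$. The \emph{consumer surplus} at a price $s\ge0$ is
$U_i^*(s)=\sup_{z\ge0}\{U_i(z)-sz\}\in[0,\infty]$. For $s>0$, strict concavity
shows that the supremum is attained at $z=D_i(s)$ and nowhere else. For $s=0$
it is not attained. Thus, for $s,z\ge0$,
\begin{equation}\label{tangent}
U_i(z)-sz\le U_i^*(s),\qquad
\text{with equality if and only if $s>0$ and $z=D_i(s)$.}
\end{equation}
The optimal prices of \citet{KKW} are defined by the next problem.

\medskip
\noindent\textbf{DUAL}
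\[
\text{Minimize}\quad \mV(b)=\sum_{i\in\mI}U_i^*(b_i)+b\cdot y(b)
\qquad\text{over}\quad b\in[0,\infty)^{\mI}.
\]

We say that $b$ \emph{clears the market} if\,\footnote{\citet{KKW} write the
equation as $(U_i^*)'(b_i)+y_i(b)=0$. This is the same condition: for $s,t>0$,
\eqref{tangent} gives $(t-s)D_i(t)\le U_i^*(s)-U_i^*(t)\le(t-s)D_i(s)$, and so
$(U_i^*)'=-D_i$.}
\begin{equation}\label{clear}
b_i>0\quad\text{and}\quad y_i(b)=D_i(b_i)\qquad\text{for all } i\in\mI .
\end{equation}

\section{Mechanism Design}\label{sec:mech}

The payoff to advertiser $i$ is $u_i(b)=U_i(y_i(b))-\pi_i(b)y_i(b)$. A vector
$b$ is a \emph{Nash equilibrium} if $u_i(b)\ge u_i(s,b_{-i})$ for all $i\in\mI$
and all $s\ge0$.

\begin{theorem}[Kelly, Key and Walton]\label{main}
Suppose that the monotonicity property holds and that payments are given by
\eqref{price}. Then there is exactly one Nash equilibrium $b^*$. It is the
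unique solution of \emph{DUAL} and the unique vector that clears the market.
The assignments $x^\tau(b^*)$, with their rates $y(b^*)$, solve \emph{SYSTEM}.
\end{theorem}

\subsection{Proof of Theorem~\ref{main}}

We begin with a single advertiser, holding the other bids fixed.

\begin{proposition}[Crossing Bid]\label{cross}
Fix $i$ and $b_{-i}\ge0$, and put $f(s)=y_i(s,b_{-i})$. There is a unique $r>0$
with $f(r)=D_i(r)$. For every $s\ge0$ with $s\ne r$,

\smallskip
\noindent a) $u_i(s,b_{-i})\le u_i(r,b_{-i})$, with strict inequality unless
$f(s)=f(r)$;

\smallskip
\noindent b) $\mV(s,b_{-i})>\mV(r,b_{-i})$, provided $\mV(s,b_{-i})$ is finite.
\end{proposition}

\begin{proof}
The function $f-D_i$ is continuous and strictly increasing on $(0,\infty)$. It
is negative near $0$, where $f\le1$ and $D_i\to\infty$. It is positive near
$\infty$, where $f\ge f(1)>0$ and $D_i\to0$. So it has exactly one zero $r$.

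a) By \eqref{price}, the payoff is $U_i(f(s))-sf(s)+\int_0^sf(t)\,dt$. Splitting
the integral at $r$ gives
\begin{equation}\label{split}
u_i(s,b_{-i})=\Big[U_i(f(s))-rf(s)\Big]+\int_0^rf(t)\,dt
-\int_r^s\big(f(s)-f(t)\big)\,dt .
\end{equation}
By \eqref{tangent}, the bracket is largest exactly when $f(s)=D_i(r)=f(r)$. The
middle term does not depend on $s$. The last integral vanishes at $s=r$, and is
non-negative for $s$ on either side of $r$ because $f$ is non-decreasing.

b) Put $b=(r,b_{-i})$, $c=(s,b_{-i})$ and $a=y_i(b)=D_i(r)$. Since $s\ne r$,
inequality \eqref{tangent} is strict at the price $s$ and the rate $a$. Also
$c\cdot y(c)\ge c\cdot y(b)$ by \eqref{platform}. Therefore
\[
U_i^*(s)+c\cdot y(c)\;>\;U_i(a)-sa+c\cdot y(b)
\;=\;U_i(a)-ra+b\cdot y(b)\;=\;U_i^*(r)+b\cdot y(b).
\]
Adding the finite quantity $\sum_{j\ne i}U_j^*(b_j)$ to both ends gives the
claim.
\end{proof}

Note that $b$ clears the market precisely when each $b_i$ is the crossing bid
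$r$ determined by $b_{-i}$.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{DUAL has a solution, and every solution clears the market.}
The functions $U_i^*$ and $b\mapsto b\cdot y(b)=\max_{z\in\mY}b\cdot z$ are
suprema of affine functions, so $\mV$ is lower semicontinuous. Moreover
$\mV(\one)<\infty$, and $\mV(b)\ge b\cdot y(\one)$, where every $y_i(\one)$ is
positive. Hence $\{b\ge0:\mV(b)\le\mV(\one)\}$ is non-empty and compact, and
$\mV$ attains a finite minimum. At any minimizer, each $b_i$ is the crossing
bid, by Proposition~\ref{cross}b).

\smallskip
\emph{A vector that clears the market is efficient, and there is only one.}
Let $b$ clear the market and let $z\in\mY$. By \eqref{tangent} and
\eqref{platform},
\[
\sum_{i}U_i(z_i)\;\le\;\sum_{i}U_i^*(b_i)+b\cdot z
\;\le\;\sum_{i}U_i^*(b_i)+b\cdot y(b)\;=\;\sum_{i}U_i(y_i(b)),
\]
and the first inequality is strict unless $z_i=D_i(b_i)=y_i(b)$ for all $i$.
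Thus $y(b)$ is the unique maximizer in SYSTEM. This determines $b$, since
$b_i=U_i'(y_i(b))$. So exactly one vector $b^*$ clears the market, and by the
first step it is the unique solution of DUAL.

\smallskip
\emph{The only Nash equilibrium is $b^*$.}
Proposition~\ref{cross}a) shows that $b^*$ is an equilibrium. Conversely, let
$b$ be an equilibrium and let $r_i$ be the crossing bid determined by $b_{-i}$.
Advertiser $i$ does not gain by moving to $r_i$, so Proposition~\ref{cross}a)
gives $y_i(b)=y_i(r_i,b_{-i})>0$. Hence all the bids are positive, and in
particular $b_{-i}\ne0$ for each $i$. Strict monotonicity now gives $b_i=r_i$.
Thus $b$ clears the market, and $b=b^*$.
\end{proof}

\begin{remark}
The matching constraints entered only through \eqref{platform}. The proof
therefore applies unchanged to any set $\mY\subset[0,1]^{\mI}$ and any rule
$b\mapsto y(b)\in\mY$ that satisfies \eqref{platform}, gives no clicks to a
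zero bid, and has the monotonicity property. The set $\mY$ need not be convex
or closed, so this includes the general page layouts of
\citet[Section~6.1]{KKW}.
\end{remark}

The next example shows why it is useful to allow a discontinuity at a zero bid.

\begin{example}
Take two advertisers and two slots, with $p_{i1}=q_i$ and $p_{i2}=q_i/2$, where
$q_1,q_2$ are independent and uniform on $[0,1]$. When both bids are positive,
both adverts are shown, and $i$ is placed above her rival $j$ if
$b_iq_i>b_jq_j$. With $\rho=b_i/b_j$,
\[
y_i(b)=\tfrac14+\tfrac12\,\bE\big[q_i\min(1,\rho q_i)\big]=
\begin{cases}
\frac14+\frac{\rho}{6}, & 0<\rho\le1,\\[3pt]
\frac12-\frac1{12\rho^2}, & \rho\ge1 .
\end{cases}
\]
This is continuous and strictly increasing in $b_i>0$, so Theorem~\ref{main}
applies. But it tends to $1/4$ as $b_i\downarrow0$, because any positive bid
secures the second slot, whereas a zero bid receives nothing.
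\end{example}

\section{Related Work}\label{sec:related}

The closest work is \citet{KKW}, which contains the only earlier proof of the
theorem known to us. (We follow the numbering of the arXiv version.) The model,
the function $\mV$ and the condition \eqref{clear} are theirs, as is the use of
the growth of $b\cdot y(b)$ to obtain a minimizer. So is the observation that a
best response minimizes the dual in one coordinate, which is the content of
their Proposition~4 and is proved there by Fenchel duality. Their Lemma~3,
given for the study of bid dynamics, is a local counterpart of our
Proposition~\ref{cross}a).

What we add is the route. Proposition~\ref{cross} replaces their Proposition~4,
and also their Lemma~2 on differentiability, since the dual is never
differentiated. The efficiency of a market clearing vector is the standard
sufficiency argument for Lagrange multipliers. Once such a vector is known to
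exist, it takes the place of the strong duality theorem in their Appendix~C and
of the deductions made from that theorem in their Appendix~B.

The two halves of \eqref{split} are classical. The sign of the last integral is
the calculation by which \citet{Myerson} shows that payments of the form
\eqref{price} make truthful bidding optimal for a linear utility. The bracket
measures a concave utility against its tangent. Matching declared to true
marginal utility is the basis of the scalar-bid mechanisms of \citet{MB},
\citet{YH} and \citet{JT}. These use strictly concave surrogate utilities,
whereas the surrogates here are linear. \citet{KKW} themselves mention tangent
planes when discussing the outcome closure property of \citet{Milgrom}.
\citet{BCHIL} use a related linearization to find best responses in truthful
mechanisms when bidders have a convex cost of money.

Finally, Proposition~\ref{cross} says that on positive bids $-\mV$ is a
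best-response potential in the sense of \citet{Voorneveld}. Obtaining an
equilibrium by optimizing such a potential is a familiar device.

\section{Concluding Remarks}\label{sec:conclude}

The equilibrium theorem of \citet{KKW} reduces to a statement about one
advertiser: the bid at which her supply and demand cross is best both for her
payoff and for the dual objective. The continuum of search types plays no part
in the argument once \eqref{platform} has been written down. Its role is to
make the monotonicity property plausible. As in the original theorem, that
property is a hypothesis here. We have not revisited the separate results of
\citet{KKW} on sufficient conditions for it, or on the convergence of bid
dynamics.

\end{document}
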